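\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\begin{document}
\title{Sharp relaxation rates for the degenerate Keller--Segel equation\\ in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
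\maketitle

\begin{abstract}
We determine the rate at which solutions of the planar Keller--Segel equation with porous medium diffusion converge to the steady state. The result covers every diffusion exponent $m>1$ and all bounded initial data with finite second moment, without symmetry or smallness. With the mass scaled to one, we show that: (1) the energy gap is at most of order $t^{-1}\log t$; (2) the tail of the solution moves inward at unit speed in the area variable $\pi|x|^2$; (3) up to an exponentially small error, the energy gap is given, with sharp constants, by the logarithmic moment of the initial mass outside the disc of area $t$. In particular, convergence is exponential if and only if the initial data have a Gaussian moment, and compactly supported solutions stay in a fixed disc. This answers a question of Carrillo, Hittmeir, Volzone, and Yao.
\end{abstract}

\section{Introduction}

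A nondegenerate energy minimizer is expected to attract the solutions of a gradient flow exponentially fast. On an unbounded domain this can fail, because a small and remote part of the solution may store energy while dissipating almost none. The rate of relaxation then depends on the initial data, and the problem is to find out how.

We study this problem for the Keller--Segel equation with degenerate diffusion,
\begin{align}
\rho_t=\Delta\rho^m-\nabla\cdot(\rho\nabla V),\qquad V=-\frac1{2\pi}\log|\cdot|*\rho,\qquad x\in\R^2,\ t>0,\label{ks}
\end{align}
where $m>1$. The equation describes cells that attract each other through a chemical signal and resist overcrowding. It conserves the mass and the center of mass, and it is the gradient flow in the Wasserstein metric of
\begin{align*}
F(\rho):=\int\frac{\rho^m}{m-1}-\frac12\rho V\dd x.
\end{align*}
For each mass the minimizer of $F$ is unique up to translation and has compact support. Carrillo, Hittmeir, Volzone, and Yao \cite{CHVY} proved that every bounded solution with finite second moment converges to it. Their proof is by compactness, and they close their introduction by raising the problem of a rate of convergence. They name two obstacles: the energy is not convex, and the free boundary rules out a direct linearization.

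The answer is suggested by the following picture. Let the mass be one. After some time the solution consists of a core, which resembles the minimizer, and a thin tail. A particle of the tail at distance $r$ falls toward the core with speed $(2\pi r)^{-1}$, so that the area $\pi r^2$ decreases at unit rate. Until it arrives, it contributes $\frac1{2\pi}\log r$ per unit mass to the energy. If the core relaxes quickly, then the energy gap at time $t$ should come from the particles that started outside the disc of area $t$. Theorem \ref{t:main} confirms this, including the constants.

Our strategy comes from the work of Scholtes and Westdickenberg \cite{SW} on metastability of the one-dimensional Cahn--Hilliard equation. There, a nonlinear energy--energy--dissipation inequality in the sense of \cite{OR} holds with a constant that diverges with the system size. Their idea is to precede its use by a size-independent phase of algebraic decay, obtained as in \cite{OW} from relationships among a squared distance, the energy gap, and the dissipation. Since only inequalities between these quantities enter, the evolution is never linearized.

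For \eqref{ks}, the role of the system size is played by the radius of a disc around the core. We have to find the right squared distance and to prove an energy--dissipation inequality that tolerates vacuum. Moreover, the mass outside of the disc acts as a source in that inequality, and we have to estimate it sharply.

\subsection{Setting and main result}

The rescaling $a\rho(a^{1-m/2}x,at)$ maps solutions to solutions and multiplies the mass by $a^{m-1}$. Hence there is no loss in fixing the mass to be one. We call a density \emph{centered} if $\int x\rho\dd x=0$. Integrals are over $\R^2$ unless a domain is given, and $B_r$ is the disc of radius $r$ around the origin. We set $\nu:=\frac1{m-1}$ and
\begin{align*}
f(\rho):=\frac{\rho^m}{m-1},\qquad g(u):=\Big(\frac{m-1}{m}u_+\Big)^{\nu},\qquad f^*(u):=g(u)^m,
\end{align*}
so that $f^*$ is the Legendre transform of $f$ and $(f^*)'=g$.

We use the following known facts \cite{CCV,CHVY}. Among bounded probability densities with finite logarithmic moment, $F$ has a minimizer $\rho_*$, which is unique up to translation. We take it centered. It is radially decreasing, its support is a disc $\overline{B}_{R_*}$, and
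\begin{align*}
\rho_*=g(u_*),\qquad u_*=V_*-\lambda_*,
\end{align*}
where $V_*$ is its potential and $\lambda_*$ is a constant. Every density in this class with $\rho^m\in H^1_{\rm loc}$ and $\nabla\rho^m=\rho\nabla V$ is a translate of $\rho_*$. Note that $u_*'(r)<0$ for $r>0$ and that $u_*=-\frac1{2\pi}\log(r/R_*)$ for $r\ge R_*$.

For $A\geq\norm{\rho_*}_\infty$ let
\begin{align*}
\Pa:=\Big\{\rho\colon 0\le\rho\le A,\ \int\rho\dd x=1,\ \int|x|^2\rho\dd x<\infty\Big\}.
\end{align*}
On $\Pa$ we define the energy gap, the flux, and the dissipation by
\begin{align*}
\E:=F(\rho)-F(\rho_*),\qquad j:=\rho\nabla V-\nabla\rho^m,\qquad D:=\int_{\{\rho>0\}}\frac{|j|^2}{\rho}\dd x,
\end{align*}
with $D:=\infty$ unless $\rho^m\in H^1$. By a \emph{solution} we mean a weakly continuous curve $\rho(t)\in\Pa$, $t\ge0$, such that $\rho_t+\nabla\cdot j=0$ in the sense of distributions and
\begin{align}
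\E(t)+\int_s^tD\dd\tau\le\E(s)\qquad\text{for }0\le s\le t.\label{edi}
\end{align}
Every bounded probability density with finite second moment launches a unique global weak solution, which is bounded uniformly in time and satisfies the energy inequality; see \cite{K,CC,BR} and \cite[section 4]{CHVY}. By uniqueness the inequality may be started at any time $s$. Thus this is a solution in our sense for some $A$.

Our squared distance is a variance from which the core has been removed. We fix a smooth radial function $0\le\theta\le1$ that equals one on $B_{4R_*}$ and is supported in $B_{5R_*}$, and we set
\begin{align*}
\chi(x):=\tfrac12|x|^2\theta(x),\qquad H:=\iint\Big(\tfrac12|x-y|^2-\chi(x-y)\Big)\rho(x)\rho(y)\dd x\dd y.
\end{align*}
Then $H$ vanishes on the translates of $\rho_*$, and $0\le H\le\int|x|^2\rho\dd x\le H+13R_*^2$ if $\rho$ is centered. Finally we describe the tail by
\begin{align*}
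T(s,t):=\int_{\{\pi|x|^2>s\}}\rho(x,t)\dd x,\qquad \T(s):=\frac1{2\pi}\int_{\{\pi|x|^2>s\}}\rho_0\log_+|x|\dd x.
\end{align*}
The index $0$ denotes initial values; in particular $T_0:=T(\cdot,0)$.

\begin{theorem}\label{t:main}
Let $m>1$ and let $\rho$ be a solution of \eqref{ks} with centered initial data.
\begin{enumerate}
\item[(i)] For all $t>0$ there holds
\begin{align*}
H(t)\ls H_0+\E_0,\qquad \E(t)\ls(H_0+\E_0)\frac{\log(2+t)}{t},\qquad \norm{\rho(t)-\rho_*}_{L^1}^2\ls(1+H_0)\,\E(t).
\end{align*}
\end{enumerate}
Suppose moreover that $H_0\le C_H$ and $\eps\in(0,1)$. There exists $C_\eps<\infty$, depending only on $\eps$, $m$, $A$, and $C_H$, with the following properties.
\begin{enumerate}
\item[(ii)] For all $s\ge C_\eps$ and $t\ge0$ the tail satisfies
\begin{align}
(1-\eps)\,T_0\big((1+\eps)(s+t)\big)\le T(s,t)\le(1+\eps)\,T_0\big((1-\eps)(s+t)\big).\label{tail}
\end{align}
\item[(iii)] For all $t\ge C_\eps$ the energy gap satisfies
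\begin{align}
(1-\eps)\,\T\big((1+\eps)t\big)\le\E(t)\le(1+\eps)\,\T\big((1-\eps)t\big)+\exp(-t/C_\eps).\label{law}
\end{align}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of theorem \ref{t:main} the following holds.
\begin{enumerate}
\item[(a)] If $\rho_0$ has compact support, then the supports of $\rho(t)$, $t\geq0$, lie in a fixed disc. There is $c_*>0$, depending only on $m$, such that for large $t$
\begin{align*}
\E(t)+\norm{\rho(t)-\rho_*}_{L^1}+\norm{\rho(t)-\rho_*}_{L^\infty}\le\exp(-c_*t).
\end{align*}
\item[(b)] Exponential decay of $\E(t)$, exponential decay of $\norm{\rho(t)-\rho_*}_{L^1}$, and finiteness of $\int\exp(c|x|^2)\rho_0\dd x$ for some $c>0$ are equivalent.
\item[(c)] If $s^\gamma T_0(s)\to a$ as $s\to\infty$, with $\gamma>1$ and $a\in(0,\infty)$, then
\begin{align*}
\E(t)=\big(1+o(1)\big)\frac{a}{4\pi}\,\frac{\log t}{t^{\gamma}}\qquad\text{as }t\to\infty.
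\end{align*}
\end{enumerate}
\end{corollary}

The theorem and the corollary are derived from the main lemmas in subsection \ref{ss:main}.

\begin{remark}
The rate for $\E$ in (i) is optimal. Let $\sum a_k$ be small and place mass $a_k/t_k$ near the circle $\pi|x|^2=2t_k$, where $t_k\to\infty$. The second moment is finite, and \eqref{law} gives $\E(t_k)\gtrsim a_kt_k^{-1}\log t_k$ for large $k$. Since $t_k$ may grow arbitrarily fast, no rate that is $o(t^{-1}\log t)$ holds for all solutions.
\end{remark}

\begin{remark}
Some constants come from compactness arguments and are not explicit. In particular, we do not identify the optimal value of $c_*$. We make no claim about higher dimensions.
\end{remark}

\begin{notation}
We write $a\ls b$ if $a\le Cb$ with a constant that depends only on $m$ and $A$. Further dependencies are shown by an index, as in $\ls_R$, or are announced in the text.
\end{notation}

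\subsection{Previous results in the literature}

For linear diffusion and subcritical mass, solutions spread, and rates of convergence to the self-similar profile are known; see \cite{EM} and the references there. That degenerate diffusion prevents blow-up for every mass was shown in \cite{K,CC}. Carrillo, Castorina, and Volzone \cite{CCV} constructed the minimizer and proved its uniqueness. The closest work to ours is \cite{CHVY}, which proves radial symmetry of all steady states, a uniform bound on the second moment, and convergence without a rate. We use the classification of steady states from \cite{CCV,CHVY}, but neither the moment bound nor the convergence.

Rates have been obtained in special geometries. For radial, compactly supported data in dimension at least three, Kim and Yao \cite{KY} proved exponential convergence by a comparison principle for the mass in balls. On the line, Shu \cite{S} obtained an algebraic rate for a class of weakly confining potentials, and Deng \cite{De} recently studied trapping of the support and quantitative convergence for compactly supported solutions. For the limiting model $m=\infty$ in the plane, Craig, Kim, and Yao \cite{CKY} proved algebraic decay of the energy of patch solutions. To our knowledge, no rate and no uniform bound on the support were known for nonradial solutions of \eqref{ks}.

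On the static side, Carlen, Lewin, Lieb, and Seiringer \cite{CLLS} proved for Riesz potentials that the energy gap controls the squared distance to the minimizers, and they point out that a decay rate for the gap is missing. Our lemma \ref{l:en}(i) is a logarithmic counterpart of their estimate and, like it, combines nondegeneracy with compactness in the manner of \cite{BE}. For a given uniformly convex confining potential, the relative entropy is controlled by the dissipation \cite{CJMTU,O}. Lemma \ref{l:G} is a local version of this fact that needs no convexity.

\section{Method and proof of main result}

We first state the tools and then combine them in subsection \ref{ss:main}. Their proofs are given in sections \ref{S:aux} and \ref{S:tail}.

We call $B:=B_{2R_*}$ the core and set $R_0:=8R_*+3$. For $R\ge R_0$ we define
\begin{align*}
\delta_R:=\int_{B_R\setminus B}\rho\dd x,\qquad\alpha_R:=\int_{\{|x|>R\}}\rho\dd x,\qquad L_R:=\frac1{2\pi}\int_{\{|x|>R\}}\rho\log|x|\dd x.
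\end{align*}
The following two lemmas form our energy--energy--dissipation relationship. It is important that $L_R$ appears in both with a coefficient close to one.

\begin{lemma}\label{l:en}
(i) Every centered $\rho\in\Pa$ satisfies $\norm{\rho-\rho_*}_{L^1}^2\ls(1+H)\E$.

(ii) For every $\eps>0$ there exist $R_\eps\ge R_0$ and $\eta>0$ such that, for $R\ge R_\eps$ and $\rho\in\Pa$ with $\norm{\rho-\rho_*}_{L^1}\le\eta$, there holds $\E\ge(1-\eps)L_R$.
\end{lemma}

\begin{lemma}\label{l:diss}
For every $R\ge R_0$ there exist $\eta,C_R\in(0,\infty)$ such that, for $\rho\in\Pa$ with $\norm{\rho-\rho_*}_{L^1}\le\eta$, there holds
\begin{align}
\delta_R&\le C_RD,\label{ann}\\
\E&\le C_R(D+\alpha_R)+(1+C_R\alpha_R)L_R.\label{eed}
\end{align}
\end{lemma}

\subsection{Relaxation framework}

Since $D$ is integrable in time, the continuity equation can be tested with functions whose gradient grows linearly. As $\int j\dd x=0$, a solution that starts centered stays centered. Moreover $H$ is locally absolutely continuous, with derivative
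\begin{align}
\dot H:=2\iint\big(x-z-\nabla\chi(x-z)\big)\cdot j(x)\,\rho(z)\dd x\dd z.\label{Hdot}
\end{align}
We regard $\dot H$ as a functional of $\rho$. The next lemma contains the differential and the algebraic relationship among $H$, $\E$, and $D$. It requires no closeness to $\rho_*$.

\begin{lemma}\label{l:hed}
There is a constant $C_0=C_0(m,A)$ such that every $\rho\in\Pa$ with $D<\infty$ satisfies
\begin{align}
J:=C_0D-\dot H\ge0\qquad\text{and}\qquad\E\ls J\log\Big(2+\frac HJ\Big).\label{hed}
\end{align}
\end{lemma}

The right-hand side is increasing in $J$ and is read as zero for $J=0$. We also record that, by Jensen's inequality for the logarithm,
\begin{align}
\E\ls\log(2+H)\qquad\text{on }\Pa.\label{rough}
\end{align}

\subsection{Transport of the tail}

Once the second moment is under control, the far field is in free fall.

\begin{proposition}\label{p:tail}
Let $\rho$ be a solution with $\int|x|^2\rho(t)\dd x\le C_M$ for all $t\ge0$. For every $\eps\in(0,1)$ there exists $s_\eps$, depending only on $\eps$, $m$, $A$, and $C_M$, such that \eqref{tail} holds for $s\ge s_\eps$ and $t\ge0$.
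\end{proposition}

There is no additive error in \eqref{tail}. This is due to the degeneracy of the diffusion.

\subsection{Proof of theorem \ref{t:main} and corollary \ref{cor}}\label{ss:main}

\begin{proof}[Proof of theorem \ref{t:main}]
\step{Step 1: Algebraic decay.} From the definition of $J$ and \eqref{edi} we obtain
\begin{align*}
H(t)+\int_0^tJ\dd\tau\le H_0+C_0\E_0=:Y_0.
\end{align*}
Hence $H\le Y_0$, and there is a time $s\in(0,t)$ with $J(s)\le Y_0/t$. By \eqref{edi} and \eqref{hed},
\begin{align*}
\E(t)\le\E(s)\ls\frac{Y_0}t\log(2+t).
\end{align*}
By \eqref{rough} we have $Y_0\ls1+H_0$, so that lemma \ref{l:en}(i) completes the proof of (i). In particular the second moment is bounded in terms of $C_H$, and (ii) follows from proposition \ref{p:tail}.

\step{Step 2: Upper bound.} It suffices to prove \eqref{law} for small $\eps$ and with a fixed multiple of $\eps$ in place of $\eps$. We fix $R\ge R_\eps$ with $\pi R^2\ge s_\eps$. Below, ``large $t$'' refers to a threshold that depends only on $\eps$, $m$, $A$, and $C_H$. By (i), lemmas \ref{l:en}(ii) and \ref{l:diss} apply for large $t$.

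The layer cake formula gives
\begin{align}
L_R(t)=\frac1{4\pi}\int_\pi^\infty T\big(\max\{s,\pi R^2\},t\big)\frac{\mathrm{d}s}s,\qquad
\T(t)=\frac1{4\pi}\int_\pi^\infty T_0\big(\max\{s,t\}\big)\frac{\mathrm{d}s}s.\label{cake}
\end{align}
In particular
\begin{align}
T_0(t)\le\frac{4\pi\,\T(t)}{\log(t/\pi)}\qquad\text{for }t>\pi.\label{lower-order}
\end{align}
Let $t_-:=(1-\eps)t$. We insert \eqref{tail} into \eqref{cake}, use $\max\{s,\pi R^2\}+t\ge\max\{s,t\}$, and rescale $s$. This yields
\begin{align*}
L_R(t)\le(1+\eps)\T(t_-)+T_0(t_-)\qquad\text{and}\qquad\alpha_R(t)\le2T_0(t_-).
\end{align*}
By Chebyshev's inequality, $T_0(t_-)\ls(1+C_H)/t$. Hence \eqref{eed} and \eqref{lower-order} imply
\begin{align*}
\E(t)\le C_RD(t)+(1+2\eps)\T(t_-)\qquad\text{for large }t.
\end{align*}
Now fix a large $t$ and set $P:=(1+2\eps)\T((1-\eps)^2t)$. On $[t_-,t]$ the function $\E-P$ is nonincreasing, and its derivative is at most $-D\le-(\E-P)/C_R$ almost everywhere. Since $\E(t_-)\le1$, it follows that
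\begin{align*}
\E(t)\le P+\exp(-\eps t/C_R).
\end{align*}

\step{Step 3: Lower bound.} Let $t_+:=(1+\eps)^2t$. For $\eps t\ge\pi R^2$ we have
\begin{align*}
\max\{s,\pi R^2\}+t\le(1+\eps)\max\{s/\eps,t\}.
\end{align*}
Therefore \eqref{tail}, \eqref{cake}, and a rescaling of $s$ give
\begin{align*}
L_R(t)\ge(1-\eps)\T(t_+)-\log(4/\eps)\,T_0(t_+).
\end{align*}
By \eqref{lower-order} and lemma \ref{l:en}(ii), we conclude that $\E(t)\ge(1-3\eps)\T(t_+)$ for large $t$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
For (a) and (b) we take $\eps=\frac12$. If $\rho_0$ has compact support, then \eqref{tail} shows that $T(s,t)=0$ for some $s$ and all $t$, and \eqref{law} gives exponential decay of $\E$. Part (i) transfers the decay to $L^1$, and interpolation with the uniform H\"older bound of lemma \ref{l:holder} transfers it to $L^\infty$. So far the exponent depends on $m$, $A$, and $C_H$. However, for large times we now know that $\rho\le2\norm{\rho_*}_\infty$ and $H\le1$. Restarting the solution at such a time gives an exponent that depends only on $m$.

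A Gaussian moment is equivalent to exponential decay of $T_0$, and it implies exponential decay of $\T$. By (iii) and (i), it therefore implies exponential decay of $\E$, which in turn implies that of the $L^1$ distance. Conversely, for a fixed large $s$, \eqref{tail} gives
\begin{align*}
\norm{\rho(t)-\rho_*}_{L^1}\ge T(s,t)\ge\tfrac12T_0\big(\tfrac32(s+t)\big).
\end{align*}
This proves (b). In case (c), \eqref{cake} gives $\T(t)=(1+o(1))\frac a{4\pi}t^{-\gamma}\log t$, and we send first $t\to\infty$ and then $\eps\to0$ in \eqref{law}.
\end{proof}

\section{Auxiliary proofs}\label{S:aux}

\subsection{Preliminary lemmas}

We will often use the elementary bound
\begin{align}
\int\frac{|h(y)|}{|x-y|}\dd y\ls\norm h_{L^1}^{1/2}\norm h_{L^\infty}^{1/2}.\label{field}
\end{align}
It shows that $|\nabla V|\ls1$ on $\Pa$. Moreover $\norm j_{L^1}+\norm j_{L^2}\ls D^{1/2}$. A \emph{unit square} is a square of the integer lattice.

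The next lemma gives two criteria for closeness to the steady states. Its proof is a concentration-compactness argument \cite{L}.

\begin{lemma}[Small energy gap or small dissipation implies closeness]\label{l:close}
For every $\eta>0$ there exists $\gamma>0$ with the following property. If $\rho\in\Pa$ satisfies
\begin{align*}
\text{(a)}\quad\E\le\gamma\qquad\qquad\text{or}\qquad\qquad\text{(b)}\quad D\le\gamma\quad\text{and}\quad8\pi\int\rho^m\dd x\ge1-\gamma,
\end{align*}
then a translate of $\rho$ lies within distance $\eta$ of $\rho_*$ in $L^1$. Furthermore, $8\pi\int\rho_*^m\dd x=1$.
\end{lemma}

\begin{proof}
We consider a sequence $\rho_n$ that satisfies (a) or (b) with $\gamma=\gamma_n\to0$ and show that, up to translations, a subsequence converges to $\rho_*$ in $L^1$.

\step{Step 1: Case (a).} The integrals $\iint\log_+|x-y|\,\rho_n(x)\rho_n(y)$ are bounded. After translations, the logarithmic moments are bounded, and a subsequence is tight and converges weakly. Both terms of $F$ are lower semicontinuous along it. Hence the limit is a minimizer and both terms converge. In particular the $L^m$ norms converge, so that the convergence is strong in $L^m$ and, by tightness, in $L^1$.

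\step{Step 2: Steady states.} Let $0\le\bar\rho\le A$ have mass $M\le1$ and satisfy $\nabla\bar\rho^m=\bar\rho\,\nabla\bar V$, where $\nabla\bar V:=-\frac1{2\pi}\frac{x}{|x|^2}*\bar\rho$. For every Lipschitz vector field $\xi$ we have
\begin{align}
\int\bar\rho^m\,\nabla\cdot\xi\dd x=\frac1{4\pi}\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\bar\rho(x)\bar\rho(y)\dd x\dd y.\label{virial}
\end{align}
For compactly supported $\xi$ this follows by symmetrization. The general case follows by dominated convergence, because the fields $\theta(x/k)\xi(x)$ are uniformly Lipschitz. The choice $\xi=x$ gives
\begin{align}
8\pi\int\bar\rho^m\dd x=M^2,\label{vir2}
\end{align}
which includes the last claim of the lemma.

Suppose that $M=1$. The field $\xi=(1-r/|x|)_+\,x$ is monotone, vanishes on $B_r$, and has divergence at most $2$. For $|x|>2r$ and $|y|<r$, the quotient in \eqref{virial} is at least $\frac19$. Since $\bar\rho^m$ is Lipschitz and integrable, $\bar\rho$ tends to zero at infinity. Therefore \eqref{virial} implies
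\begin{align*}
\int_{\{|x|>2r\}}\bar\rho\dd x\le\frac18\int_{\{|x|>r\}}\bar\rho\dd x\qquad\text{for large }r.
\end{align*}
Thus $\bar\rho$ has a finite logarithmic moment, and so it is a translate of $\rho_*$.

\step{Step 3: Case (b).} The functions $\rho_n^m$ are bounded in $W^{1,1}$. For a unit square $Q$ let $a_Q:=\int_Q\rho_n$ and $b_Q:=\norm{\rho_n^m}_{L^2(Q)}$. Sobolev's inequality gives $\sum_Qb_Q\ls1$. With $q:=\frac{m-1}{2m-1}\in(0,\frac12)$, H\"older's inequality gives
\begin{align*}
\int_Q\rho_n^m\dd x\le a_Q^{1-q}b_Q^{2q}\le a_Q^q(a_Q+b_Q).
\end{align*}
Let $Q_n^k$ be the square with the $k$th largest mass, which is at most $1/k$. It follows that the integral of $\rho_n^m$ outside of $Q_n^1,\dots,Q_n^k$ is $\ls k^{-q}$.

Along a subsequence, for all $k$ and $l$, the difference of the centers of $Q_n^k$ and $Q_n^l$ is either eventually constant or divergent. We call $k$ and $l$ equivalent in the first case and choose one sequence of centers $x_n^i$ from each class. By Rellich's theorem we may assume that $\rho_n(\cdot+x_n^i)\to\bar\rho_i$ in $L^1_{\rm loc}$ for all $i$. The masses $M_i$ of the limits satisfy $\sum M_i\le1$, and the previous paragraph shows that
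\begin{align*}
\limsup_{n\to\infty}\int\rho_n^m\dd x\le\sum_i\int\bar\rho_i^m\dd x.
\end{align*}
By \eqref{field} and the decay of the kernel, $\nabla V_n(\cdot+x_n^i)\to\nabla\bar V_i$ locally uniformly. Since $j_n\to0$ in $L^2$, each $\bar\rho_i$ is as in step 2. Now \eqref{vir2} and (b) give $\sum M_i^2\ge1$. Hence one of the limits has mass one. It is a translate of $\rho_*$, and the convergence to it holds in $L^1$.
\end{proof}

\subsection{Proof of the relaxation lemma}

Here we take lemma \ref{l:diss} for granted. Its proof, in subsection \ref{ss:diss}, is independent of the present subsection.

\begin{proof}[Proof of lemma \ref{l:hed}]
It suffices to find constants $C$ and $c\in(0,1)$ and, for each $\rho$, a number $b\ge0$ such that
\begin{align}
\dot H\le CD-cb\qquad\text{and}\qquad\E\ls D+b\log\Big(2+\frac Hb\Big).\label{goal}
\end{align}
Indeed, for $C_0:=C+1$ we then have $J\ge D+cb$, and \eqref{hed} follows by monotonicity.

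Since $\int j=0$ and $\int x\cdot j=2\int\rho^m-\frac1{4\pi}$, we can write \eqref{Hdot} as
\begin{align}
\frac12\dot H=2\int\rho^m\dd x-\frac1{4\pi}-\int\rho I\dd z,\label{Hdot2}
\end{align}
where
\begin{align*}
I(z):=\int\nabla\chi(x-z)\cdot j\dd x=\int\rho^m\Delta\chi(x-z)+\rho\nabla\chi(x-z)\cdot\nabla V\dd x.
\end{align*}
The two expressions show that
\begin{align}
|I(z)|\ls D^{1/2}\qquad\text{and}\qquad|I(z)|\ls\int_{\{|x-z|<5R_*\}}\rho\dd x.\label{Ibd}
\end{align}
We distinguish two cases, in terms of a constant $\eta=\eta(m,A)$ that is fixed in step 2.

\step{Step 1: Far from the steady states.} Suppose that no translate of $\rho$ is within distance $\eta$ of $\rho_*$. We take $b=1$, so that the second item in \eqref{goal} is \eqref{rough}. Let $\gamma$ be as in lemma \ref{l:close}. If $D\le\gamma$, then $8\pi\int\rho^m<1-\gamma$, and \eqref{Hdot2} and \eqref{Ibd} give $\dot H\le-\frac\gamma{2\pi}+CD^{1/2}$. If $D>\gamma$, we use $\dot H\ls1$. In both cases the first item in \eqref{goal} follows.

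\step{Step 2: Near the steady states.} Otherwise we may assume, by translation invariance, that $\norm{\rho-\rho_*}_{L^1}\le\eta$. Let $R\ge R_0$, write $\alpha=\alpha_R$ and $\delta=\delta_R$, and note that $\alpha+\delta\le\eta$. We introduce the mass and the virial of the core,
\begin{align*}
M:=1-\alpha-\delta,\qquad\Theta:=2\int_B\rho^m\dd x-\frac{M^2}{4\pi}.
\end{align*}
The last claim of lemma \ref{l:close} gives $|\Theta|\ls\eta$. The constants in the next estimates do not depend on $R$ or $\eta$.

Let $z\in B$. Then $\nabla\chi(x-z)=x-z$ for $x\in B$, and $\chi(\cdot-z)$ is supported in $B_R$. Hence
\begin{align*}
I(z)=2\int_B\rho^m\dd x+\int_B\rho\,(x-z)\cdot\nabla V\dd x+O(\delta).
\end{align*}
We split $V$ into the potentials of the parts of $\rho$ in $B$, in $B_R\setminus B$, and outside of $B_R$. They contribute $-\frac{M^2}{4\pi}$ by symmetrization, $O(\delta)$ by Fubini's theorem and \eqref{field}, and $O(\alpha/R)$, respectively. Thus
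\begin{align*}
I(z)=\Theta+O(\delta+\alpha/R)\qquad\text{for }z\in B.
\end{align*}
By \eqref{Ibd}, $|I|\ls1$ everywhere and $|I|\ls\eta$ outside of $B_R$. Substituting into \eqref{Hdot2} and using $1-M^2\ge\alpha$, we find
\begin{align}
\frac12\dot H&=(1-M)\Theta+2\int_{\R^2\setminus B}\rho^m\dd x-\frac{1-M^2}{4\pi}+O\Big(\delta+\frac\alpha R+\eta\alpha\Big)\notag\\
&\le-\frac\alpha{4\pi}+2\int_{\{|x|>R\}}\rho^m\dd x+C\Big(\delta+\frac\alpha R+\eta\alpha\Big).\label{Hnear}
\end{align}

It remains to estimate the pressure in the tail. On a unit square $Q$ the median of $\rho$ is at most $2\int_Q\rho$, so that Poincar\'e's inequality gives
\begin{align*}
\int_Q\rho^m\dd x\ls\Big(\int_Q\rho\dd x\Big)^m+\int_Q|j|+\rho|\nabla V|\dd x.
\end{align*}
The squares that meet $\{|x|>R\}$ lie in $\{|x|>R/2\}$. There $|\nabla V|\ls R^{-1}+\eta^{1/2}$, by \eqref{field} applied to $\rho-\rho_*$. Summing over these squares yields
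\begin{align*}
\int_{\{|x|>R\}}\rho^m\dd x\ls(\alpha+\delta)\big(\eta^{m-1}+R^{-1}+\eta^{1/2}\big)+\big((\alpha+\delta)D\big)^{1/2}.
\end{align*}
We insert this into \eqref{Hnear}, fix first $R$ large and then $\eta$ small, and apply Young's inequality and \eqref{ann}. This gives the first item in \eqref{goal} with $b=\alpha$.

At least half of the mass lies in $B_{R_*}$, so that $\int_{\{|x|>R\}}|x|^2\rho\ls H$. By Jensen's inequality, $L_R\ls\alpha\log(2+H/\alpha)$. The second item in \eqref{goal} now follows from \eqref{eed}.
\end{proof}

\subsection{Scaling of the energy gap}\label{ss:en}

We compare $\rho$ with the equilibria $g(V-\lambda)$ of its own potential by means of
\begin{align*}
G(\rho,u):=f(\rho)+f^*(u)-\rho u\ge0,
\end{align*}
which vanishes if and only if $\rho=g(u)$.

\begin{notation}
In this subsection and the next, $\rho\in\Pa$ is close to $\rho_*$ in $L^1$, and $o(1)$ denotes a quantity that tends to zero with $\norm{\rho-\rho_*}_{L^1}$, uniformly on $\Pa$. For a constant $\lambda=\lambda(\rho)$, we call $u=V-\lambda$ \emph{admissible} if $u(0)-u_*(0)=o(1)$. We write $\rho_X:=\rho_*(\cdot-X)$ and $u_X:=u_*(\cdot-X)$.
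\end{notation}

We have $\log\frac{|x-y|}{|y|}\le\log(1+|x|)+\frac1{|y|}$, and the same bound holds with $|y|$ and $|x-y|$ exchanged. Together with \eqref{field}, this shows that an admissible $u$ satisfies, uniformly on $\R^2$,
\begin{align}
|\nabla(u-u_*)|+\frac{|u-u_*|}{\log(2+|x|)}=o(1),\qquad-u\le\frac1{2\pi}\log(1+|x|)+C.\label{adm}
\end{align}
In particular $u$ is bounded above, and for some $c>0$
\begin{align}
u\ge c\ \text{ on }B_{R_*/2},\qquad\partial_ru\le-c\ \text{ on }B\setminus B_{R_*/2},\qquad u\le-c\log(2+|x|)\ \text{ outside of }B.\label{shape}
\end{align}

Let $\X$ be the Hilbert space of functions $w\in H^1_{\rm loc}$ for which
\begin{align*}
\norm w_\X^2:=\int|\nabla w|^2\dd x+\int_Bw^2\dd x
\end{align*}
is finite. Truncation and a logarithmic cutoff show that $C_c^\infty$ is dense in $\X$. The average of $\zeta\in\X$ over the unit square containing $x$ is $\ls\log^{1/2}(2+|x|)\norm\zeta_\X$; this follows from Poincar\'e's inequality on the dyadic annuli around $x$ and around $0$. On each square we split $\zeta$ into its average and the remainder, and we apply the Cauchy--Schwarz inequality to both parts. This gives
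\begin{align}
\int_{\{|x|>R\}}\rho|\zeta|\dd x\ls\big(\alpha_R(1+L_R)\big)^{1/2}\norm\zeta_\X\qquad\text{for }R\ge R_0.\label{far}
\end{align}
If $h$ is the difference of two bounded probability densities with finite second moments, then its Fourier transform is Lipschitz and vanishes at the origin. Hence its potential $w$ belongs to $\X$. By density and \eqref{far},
\begin{align}
\int\nabla w\cdot\nabla\zeta\dd x=\int h\zeta\dd x\qquad\text{for all }\zeta\in\X.\label{poisson}
\end{align}

\begin{lemma}[Linearized estimate]\label{l:lin}
Define $\Lin\colon\X\to\X'$ by
$\langle\Lin w,\zeta\rangle:=\int\nabla w\cdot\nabla\zeta-g'(u_*)w\zeta\dd x$. For all $w\in\X$ with $\int\rho_*\nabla w\dd x=0$ there holds $\norm w_\X\ls\norm{\Lin w}_{\X'}$.
\end{lemma}

\begin{proof}
The coefficient $g'(u_*)$ has compact support and, since $u_*'(R_*)<0$ and $\nu>0$, belongs to $L^q$ for some $q>1$. Hence $\Lin$ is a compact perturbation of the Riesz isomorphism, and it suffices to prove injectivity on the given closed subspace.

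Let $\Lin w=0$. An angular Fourier coefficient $\varphi(r)$ of $w$ of order $k\ge0$ is regular at $r=0$ and solves
\begin{align*}
\varphi''+\frac{\varphi'}r-\frac{k^2}{r^2}\varphi+g'(u_*)\varphi=0.
\end{align*}
The regular solutions form a one-dimensional space, and the nontrivial ones behave like multiples of $r^k$ near zero.

Let $k=0$. From $-\Delta u_*=g(u_*)$ and $ug'(u)=\nu g(u)$, we see that $2u_*+(\nu-1)ru_*'$ is a regular solution. It grows logarithmically and so does not belong to $\X$. Hence $\varphi=0$.

For $k=1$ the regular solution is $\varphi_1:=-u_*'>0$. Let $k\ge2$ and suppose that $\varphi>0$ near zero. The Wronskian $r(\varphi'\varphi_1-\varphi\varphi_1')$ vanishes at zero and has derivative $(k^2-1)\varphi\varphi_1/r$. Therefore $\varphi/\varphi_1$ is positive and increasing for all $r>0$. But for $r>R_*$ we have $\varphi_1=(2\pi r)^{-1}$, while $w\in\X$ forces $\varphi$ to be a multiple of $r^{-k}$. This is a contradiction.

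Thus $w=e\cdot\nabla u_*$ for some $e\in\R^2$. Then $\int\rho_*\nabla w=-\frac e2\int\rho_*^2$, so that $e=0$.
\end{proof}

\begin{lemma}[Nonlinear estimate]\label{l:pot}
Let $R\ge R_0$, let $u$ be admissible, and let $\norm{\rho-\rho_*}_{L^1}$ be small enough. There exists $X=o(1)$ such that $w:=u-u_X$ satisfies
\begin{align}
\norm w_\X^2&\ls_R\int_{B_R}G(\rho,u)\dd x+\alpha_R(1+L_R),\label{wbd}\\
\E&\le\int G(\rho,u_X)\dd x\le\int G(\rho,u)\dd x+\norm w_\X^2.\label{Ebd}
\end{align}
\end{lemma}

\begin{proof}
\step{Step 1: Choice of $X$.} By \eqref{adm}, the function $X\mapsto\int\rho_Xu$ is locally uniformly close to $\rho_**u_*$, which is radial and strictly decreasing. Hence it has a local maximum at some $X=o(1)$, where $\int\rho_X\nabla u=0$. By symmetry $\int\rho_X\nabla u_X=0$, and so $\int\rho_X\nabla w=0$. Translations by $|X|\le1$ are uniformly bounded on $\X$, so that lemma \ref{l:lin} holds for the translated operator $\Lin_X$. According to \eqref{poisson},
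\begin{align}
\langle\Lin_Xw,\zeta\rangle=\int\big(\rho-g(u)\big)\zeta\dd x+\int\omega w\zeta\dd x,\qquad\omega:=\int_0^1g'(u_X+sw)-g'(u_X)\dd s.\label{Lw}
\end{align}

\step{Step 2: The second term in \eqref{Lw}.} The one-dimensional Sobolev inequality along rays gives, for any weight $\tilde\omega$,
\begin{align}
\int_B|\tilde\omega|\zeta^2\dd x\ls\Big(\sup_{B_{R_*/2}}|\tilde\omega|+\sup_{|e|=1}\int_{R_*/2}^{2R_*}|\tilde\omega(re)|\dd r\Big)\norm\zeta_\X^2.\label{rays}
\end{align}
The functions $v:=u_X+sw$, $0\le s\le1$, satisfy \eqref{shape} and are $o(1)$-close to $u_*$ on $B$. Hence $\omega$ vanishes outside of $B$, and for every fixed small $d>0$ it is uniformly $o(1)$ on $\{||x|-R_*|\ge d\}$. On the remaining part of a ray, $\partial_rv\le-c$ implies
\begin{align*}
\int_{R_*-d}^{R_*+d}g'(v)\dd r\ls\sup_{|r-R_*|\le d}g(v)\ls(d+o(1))^\nu.
\end{align*}
Since $d$ is arbitrary, \eqref{rays} shows that $|\int\omega w\zeta|\le o(1)\norm w_\X\norm\zeta_\X$.

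\step{Step 3: The first term in \eqref{Lw}.} Outside of $B_R$ we have $g(u)=0$ and use \eqref{far}. Inside, we write $G(\rho,u+\zeta)\ge0$ in the form
\begin{align}
\big(\rho-g(u)\big)\zeta\le G(\rho,u)+\Gamma(u,\zeta),\qquad\Gamma(u,\zeta):=f^*(u+\zeta)-f^*(u)-g(u)\zeta.\label{dual}
\end{align}
We claim that
\begin{align}
\Gamma(u,\zeta)\ls|u|^{\nu-1}\zeta^2\quad\text{if }\nu\le1,\qquad\Gamma(u,\zeta)\ls\zeta^2+|\zeta|^{\nu+1}\quad\text{if }\nu>1.\label{Gam}
\end{align}
The first bound follows from Taylor's formula if $|\zeta|\le|u|/2$, and from $\Gamma\ls|\zeta|^{\nu+1}$ otherwise. The second follows from Taylor's formula because $u$ is bounded above.

For $\nu\le1$, \eqref{shape} shows that $|u|^{\nu-1}$ is bounded off the annulus $B\setminus B_{R_*/2}$ and has bounded integrals along the rays in it. Using \eqref{rays} if $\nu\le1$ and Sobolev's inequality if $\nu>1$, we obtain
\begin{align*}
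\int_{B_R}\Gamma(u,\tau\zeta)\dd x\ls_R\tau^2\qquad\text{for }\norm\zeta_\X\le1,\ |\tau|\le1.
\end{align*}
We apply \eqref{dual} to $\tau\zeta$ and optimize in $\tau$, noting that $\int_{B_R}G(\rho,u)\ls_R1$. The result is
\begin{align*}
\Big|\int_{B_R}\big(\rho-g(u)\big)\zeta\dd x\Big|\ls_R\Big(\int_{B_R}G(\rho,u)\dd x\Big)^{1/2}\norm\zeta_\X.
\end{align*}
Now \eqref{wbd} follows from lemma \ref{l:lin} after absorbing the term from step 2.

\step{Step 4: The energy.} We expand the quadratic part of $F$ around $\rho_X$ and use $G(\rho_X,u_X)=0$ and \eqref{poisson}. This gives
\begin{align*}
\E=\int G(\rho,u_X)\dd x-\frac12\int|\nabla w|^2\dd x.
\end{align*}
By convexity $f^*(u)\ge f^*(u_X)+\rho_Xw$, so that $G(\rho,u_X)\le G(\rho,u)+(\rho-\rho_X)w$. Integrating and using \eqref{poisson} once more yields \eqref{Ebd}.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:en}]
\step{Step 1.} Let $\rho$ be close to $\rho_*$. The function $\lambda\mapsto\int g(V_*-\lambda)$ is strictly decreasing near $\lambda_*$. By \eqref{adm} and the intermediate value theorem, there is an admissible $u$ for which $\hat\rho:=g(u)$ has mass one. Let $\hat V$ be the potential of $\hat\rho$. Expanding the quadratic part of $F$ around $\rho$, we obtain
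\begin{align}
\E\ge F(\rho)-F(\hat\rho)=\int G(\rho,u)\dd x+\frac12\int|\nabla(V-\hat V)|^2\dd x\ge\int G(\rho,u)\dd x.\label{EG}
\end{align}
Outside of $B$ we have $G(\rho,u)\ge-\rho u$, and by \eqref{adm}
\begin{align*}
-u\ge\frac1{2\pi}\log\frac{|x|}{R_*}-o(1)\log(2+|x|).
\end{align*}
This proves (ii).

\step{Step 2.} For (i) we may assume that $\E$ is small. By lemma \ref{l:close}(a), step 1 applies to a translate of $\rho$. For this translate, \eqref{EG} and \eqref{shape} give $\alpha_{R_0}+L_{R_0}\ls\E$. Hence lemma \ref{l:pot} with $R=R_0$ yields $\int G(\rho,u_X)\ls\E$.

We apply \eqref{dual} with $u_X$ in place of $u$ and with $\zeta=\tau\operatorname{sgn}(\rho-\rho_X)$. For small $\tau>0$, the function $\Gamma(u_X,\zeta)$ vanishes outside of $B$, and by \eqref{Gam} its integral is $\ls\tau^2$. Thus $\tau\norm{\rho-\rho_X}_{L^1}\ls\E+\tau^2$. We optimize in $\tau$ and undo the translation. This produces a point $X\in\R^2$ with
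\begin{align*}
\norm{\rho-\rho_X}_{L^1}^2+\int_{\{|x-X|>R_0+1\}}\rho\dd x\ls\E.
\end{align*}
Since $\rho$ is centered, $X=\int(X-x)(\rho-\rho_X)\dd x$. We split this integral at $|x-X|=R_0+1$ and apply the Cauchy--Schwarz inequality to the outer part:
\begin{align*}
|X|^2\ls\E+\E\int|x-X|^2\rho\dd x\ls\E\big(1+H+|X|^2\big).
\end{align*}
For small $\E$ it follows that $|X|^2\ls(1+H)\E$. Finally $\norm{\rho_X-\rho_*}_{L^1}\ls|X|$, because $\rho_*$ has bounded variation.
\end{proof}

\subsection{Dissipation estimate}\label{ss:diss}

The dissipation controls nothing where $\rho$ vanishes, and we know nothing about the shape of this set. The following proof gets around the difficulty by means of the pointwise identity \eqref{K}.

\begin{lemma}[Dissipation controls the local entropy]\label{l:G}
Let $R\ge R_0$. If $\norm{\rho-\rho_*}_{L^1}$ is small enough, depending on $R$, then there is an admissible $u$ such that
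\begin{align*}
\int_{B_R}G(\rho,u)\dd x\ls_RD.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $D<\infty$, and we abbreviate $G=G(\rho,u)$.

\step{Step 1: A small disc.} Let $r\le R_*/2$ be a radius, fixed below in terms of $m$ and $A$. As in the proof of lemma \ref{l:en}, there is an admissible $u$ such that $h:=\rho^m-f^*(u)$ has mean zero on $B_r$. On $B_r$ we have $g(u)\gtrsim1$, and therefore
\begin{align*}
G\ls\big(\rho-g(u)\big)^2\ls h^2.
\end{align*}
Since $\nabla h=(\rho-g(u))\nabla V-j$, Poincar\'e's inequality gives
\begin{align*}
\int_{B_r}h^2\dd x\ls r^2\Big(\int_{B_r}h^2\dd x+D\Big).
\end{align*}
We fix $r$ so small that the first term on the right can be absorbed, and we obtain
\begin{align}
\int_{B_r}G\dd x\ls D.\label{inner}
\end{align}

\step{Step 2: A pointwise identity.} Let $p:=f'(\rho)$ be the pressure, so that $g(p)=\rho$ and $f^*(p)=\rho^m$. Then
\begin{align*}
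G=\rho(p-u)-\rho^m+f^*(u)=\int_u^pg'(s)(s-u)\dd s.
\end{align*}
We introduce the companion quantity
\begin{align*}
K:=\int_u^pg(s)(s-u)\dd s=\Phi(p)-\Phi(u)-u\big(\rho^m-f^*(u)\big),\qquad\text{where }\Phi'(s)=sg(s).
\end{align*}
As a function of $\rho^m$, the term $\Phi(p)$ is $C^1$ with derivative $p$. Hence $K\in H^1(B_R)$, and the chain rule together with $\nabla\rho^m=\rho\nabla V-j$ gives
\begin{align}
\nabla K=(p-u)\nabla\rho^m+\big(f^*(u)-\rho^m\big)\nabla V=G\,\nabla V-(p-u)j.\label{K}
\end{align}
We claim that on $B_R$
\begin{align}
0\le K\ls G\qquad\text{and}\qquad\rho(p-u)^2\ls_RG.\label{KG}
\end{align}
The first item holds because $p$ and $u$ are bounded above, so that $g\ls g'$ between them. If $p\le u$, the second item follows from the first and $K\ge\frac12\rho(u-p)^2$. If $p>u$ and $p>0$, we restrict the integral for $G$ to $s>\frac12\max\{p,p+u\}$ and find
\begin{align*}
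G\gtrsim p^{\nu-1}\min\{p,p-u\}(p-u)\gtrsim_Rp^\nu(p-u)^2,
\end{align*}
since $p$ and $p-u$ are bounded on $B_R$. For $p=0$ there is nothing to prove.

\step{Step 3: From the small disc to $B_R$.} The field $\xi:=x/\max\{|x|,r\}^2$ points outward on $\partial B_R$ and has divergence $2r^{-2}\mathbf 1_{B_r}$. Since $K\ge0$, we have
\begin{align*}
\int_{B_R}\nabla K\cdot\xi\dd x\ge-\frac2{r^2}\int_{B_r}K\dd x.
\end{align*}
We insert \eqref{K} and use \eqref{KG} and \eqref{inner}:
\begin{align*}
\int_{B_R}G\,(-\nabla V\cdot\xi)\dd x\ls\int_{B_r}K\dd x+\int_{B_R}|p-u||j|\dd x\ls_RD+\Big(D\int_{B_R}G\dd x\Big)^{1/2}.
\end{align*}
On $B_R\setminus B_r$ we have $-\nabla V\cdot\xi\gtrsim_R1$, by \eqref{adm} and $u_*'<0$. The contribution of $B_r$ to the left-hand side is controlled by \eqref{inner}. Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:diss}]
Let $u$ be as in lemma \ref{l:G}. Outside of $B$ we have $G(\rho,u)=f(\rho)-\rho u$. By \eqref{shape} this is at least $c\rho$, which gives \eqref{ann}. By the second item in \eqref{adm}, its integral over $\{|x|>R\}$ is at most $L_R+C\alpha_R$. Hence
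\begin{align*}
\int G(\rho,u)\dd x\le C_RD+C\alpha_R+L_R,
\end{align*}
and \eqref{eed} follows from \eqref{Ebd} and \eqref{wbd}.
\end{proof}

\section{Transport proofs}\label{S:tail}

We use the interior H\"older estimate for the porous medium equation with drift. We need only the following special case.

\begin{lemma}[\cite{HZ}; see also \cite{KZ}]\label{l:holder}
Let $0\le\tilde\rho\le A$ be a weak solution of $\tilde\rho_t=\Delta\tilde\rho^m-\nabla\cdot(\tilde\rho\,b)$ on $B_2\times(-1,1)$ with a bounded vector field $b=b(x,t)$. Then $\tilde\rho$ is continuous, and $\norm{\tilde\rho(\cdot,0)}_{C^\vartheta(B_1)}\le C$, where $\vartheta\in(0,1)$ and $C$ depend only on $m$, $A$, and a bound for $|b|$.
\end{lemma}

Let $0<r\le\min\{1,\sqrt t\}$. The lemma applies to $\tilde\rho(y,s)=\rho(x+ry,t+r^2s)$, whose drift is $r\nabla V$. It shows that $\tilde\rho(\cdot,0)\ge\frac12\rho(x,t)$ on a disc of radius $c\rho(x,t)^{1/\vartheta}\le1$. Thus $\rho(x,t)^{1+2/\vartheta}\ls\int_{B_1}\tilde\rho(y,0)\dd y$. Since $\rho\le A$, exponents may be lowered, and there is $\kappa=\kappa(m,A)\in(0,\frac14]$ such that
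\begin{align}
\rho(x,t)^{m-1}\ls\Big(\frac1{r^2}\int_{\{|y-x|<r\}}\rho(y,t)\dd y\Big)^{2\kappa}.\label{smooth}
\end{align}
The superlinearity that \eqref{smooth} provides will be exploited by an iteration of De Giorgi--Stampacchia type, in the spirit of the energy method for finite speed of propagation \cite{ADS}.

\begin{proof}[Proof of proposition \ref{p:tail}]
In this proof, constants may depend on $C_M$. It suffices to prove \eqref{tail} for small $\eps$ and with a fixed multiple of $\eps$ in place of $\eps$. We fix $s_1\ge s_\eps$ and $t_1\ge0$ and estimate $T(s_1,t_1)$. Chebyshev's inequality gives
\begin{align}
T(s,t)\ls\frac1s.\label{cheb}
\end{align}

\step{Step 1: The far field.} Let $\beta:=1+2\pi x\cdot\nabla V$. For $|x|\ge4$ we split
\begin{align*}
2\pi x\cdot\nabla V(x)=-\int\frac{x\cdot(x-y)}{|x-y|^2}\rho(y)\dd y
\end{align*}
into three parts. By \eqref{cheb}, the region $|y|<|x|^{1/2}$ contributes $-1+O(|x|^{-1/2})$. The region $|y-x|<|x|/2$ carries mass $\ls|x|^{-2}$ and is estimated with \eqref{field}. In the remaining region the kernel is bounded and the mass is $\ls|x|^{-1}$. Hence
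\begin{align*}
|\beta(x,t)|\ls|x|^{-1/2}+\sup_{|y|\ge|x|/2}\rho(y,t)^{1/2}.
\end{align*}
Combining this with \eqref{smooth} for $r=1$ and \eqref{cheb}, we obtain
\begin{align}
|\beta|+\rho\ls1\ \text{ for }|x|\ge4,\ t>0,\qquad\text{and}\qquad\sup_{t\ge1}\big(|\beta|+\rho\big)\to0\ \text{ as }|x|\to\infty,\label{beta}
\end{align}
at a rate that depends only on $m$, $A$, and $C_M$.

For a positive Lipschitz function $\ell(t)$ we introduce the coordinate $\sigma:=\pi|x|^2/\ell(t)$. Testing the equation with a bounded function $\zeta(\sigma)$ gives
\begin{align}
\frac{\mathrm d}{\mathrm dt}\int\rho\,\zeta\dd x=\frac1\ell\int\rho\Big((\beta-1-\sigma\ell')\zeta'+4\pi\rho^{m-1}(\sigma\zeta')'\Big)\dd x.\label{test}
\end{align}

\step{Step 2: Lower bound.} We choose $n$ with $(1+\eps)^{-n}\le\eps$ and set
\begin{align*}
\zeta(\sigma):=\Big(1-\Big(\frac{1+\eps}\sigma\Big)^n\Big)_+,\qquad\ell(t):=s_1+t_1-t+C_1(1-t)_+.
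\end{align*}
Then $(\sigma\zeta')'\ge-n\zeta'$ in the sense of distributions; the kink at $\sigma=1+\eps$ has the favorable sign. On the support of $\zeta'$ we have $\pi|x|^2\ge s_1$, and the bracket in \eqref{test} is at least
\begin{align*}
\big(\beta+\eps+C_1\mathbf 1_{\{t<1\}}-4\pi n\rho^{m-1}\big)\zeta'.
\end{align*}
By \eqref{beta}, this is nonnegative if $C_1$ and $s_\eps$ are large enough, depending on $\eps$. Hence $\int\rho\zeta$ is nondecreasing on $[0,t_1]$. Since $\zeta\ge1-\eps$ for $\sigma\ge(1+\eps)^2$, we conclude for $s_\eps\ge C_1/\eps$ that
\begin{align*}
T(s_1,t_1)\ge(1-\eps)\,T_0\big((1+\eps)^3(s_1+t_1)\big).
\end{align*}

\step{Step 3: A recursive upper bound.} We now set
\begin{align*}
\ell(t):=s_1+t_1-t-C_2(1-t)_+.
\end{align*}
By \eqref{beta}, we can choose first $C_2$ and then $s_\eps$ so large that, on $[0,t_1]$,
\begin{align}
\ell(t)\ge(1-\eps)(s_1+t_1-t),\qquad\text{and}\qquad\beta-1-\sigma\ell'\le0\ \text{ for }1-\eps\le\sigma\le1-\tfrac\eps2.\label{inward}
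\end{align}
We define
\begin{align*}
\mu(a):=\sup_{0\le t\le t_1}T\big(a\ell(t),t\big),\qquad\bar T:=T_0\big((1-\eps)^2(s_1+t_1)\big),
\end{align*}
and claim that
\begin{align}
\mu(a+d)\le\bar T+Cd^{-3}s_1^{-\kappa}\mu(a)^{1+\kappa}\qquad\text{for }1-\eps\le a<a+d\le1-\tfrac\eps2.\label{rec}
\end{align}

Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ below $a+\frac d2$, $\zeta=1$ above $a+d$, and $|(\sigma\zeta')'|\ls d^{-2}$. Let $x$ be a point with $\sigma\ge a+\frac d2$. Because $\ell$ is large, the disc around $x$ of radius $r:=d\min\{1,\sqrt t\}$ lies in $\{\sigma>a\}$. By \eqref{cheb}, its mass is at most
\begin{align*}
\min\{\mu(a),C/\ell\}\ls\big(\mu(a)/\ell\big)^{1/2}.
\end{align*}
Therefore \eqref{smooth} and $\kappa\le\frac14$ give
\begin{align*}
\rho(x,t)^{m-1}\ls d^{-1}\min\{1,t\}^{-1/2}\,\ell^{-\kappa}\mu(a)^\kappa.
\end{align*}
We insert this into \eqref{test} and drop the transport term, which is nonpositive by \eqref{inward}:
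\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\rho\,\zeta\dd x\le Cd^{-3}\min\{1,t\}^{-1/2}\,\ell^{-1-\kappa}\mu(a)^{1+\kappa}.
\end{align*}
By the first item in \eqref{inward}, the initial value of $\int\rho\zeta$ is at most $\bar T$, and
\begin{align*}
\int_0^{t_1}\min\{1,t\}^{-1/2}\,\ell^{-1-\kappa}\dd t\ls s_1^{-\kappa}
\end{align*}
uniformly in $t_1$. This proves \eqref{rec}.

\step{Step 4: Iteration.} Let $\mu_k:=\mu(1-\frac\eps2-\eps2^{-k-1})$ for $k\ge0$. Since $\ell(t_1)\le s_1$, we have $T(s_1,t_1)\le\mu_k\le1$ for all $k$. Suppose for a contradiction that
\begin{align*}
T(s_1,t_1)>(1+\eps)\bar T.
\end{align*}
Then $\bar T\le\mu_{k+1}/(1+\eps)$ can be absorbed in \eqref{rec}, and we obtain
\begin{align*}
\mu_{k+1}\le C\eps^{-4}s_1^{-\kappa}\,8^k\mu_k^{1+\kappa}.
\end{align*}
We choose $s_\eps$ so large that $C\eps^{-4}s_\eps^{-\kappa}\le8^{-1/\kappa}$. By induction, $\mu_k\le8^{-k/\kappa}$. Hence $T(s_1,t_1)=0$, which is the desired contradiction.
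\end{proof}

\end{document}
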